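# Rare event simulation in polynomial time for networks of deterministic chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare event algorithms for deterministic chaos usually add artificial noise, and their bias and cost are assessed empirically. We construct an exact change of measure for hyperbolic dynamics: a noisy trajectory is replaced by a nearby true orbit and weighted by a ratio of determinants. Our main result concerns networks of $N$ weakly coupled Anosov or expanding maps observed over $n$ steps. Large deviation probabilities and exponential expectations can be computed with relative error $\varepsilon$ at a cost polynomial in $N$, $n$ and $1/\varepsilon$. The degree of the polynomial is absolute. Observables at boundedly many sites may have any strength. For observables spread over the whole network, the admissible coupling depends on their strength, and we show that the problem is otherwise NP-hard.

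## 1 Introduction

Direct simulation needs about $1/p$ runs to produce an event of probability $p$. For a large deviation of an average over $N$ components and $n$ time steps, $p$ is typically exponentially small in $Nn$. If the dynamics is driven by noise, one can steer it towards the event and compensate with a likelihood ratio [12, 27].

Many models in climate science and statistical physics are deterministic, so that only the initial condition is random. A steered trajectory is then not a trajectory of the model, and there is no likelihood ratio. In special cases one can work around this. For the map $x\mapsto2x \pmod 1$, the binary digits of a uniform initial point are independent and can be resampled one by one. Nonlinear systems with many interacting components have no such explicit coordinates.

This paper asks whether rare events of such systems can be simulated with a guaranteed relative error, at a cost polynomial in both the time horizon and the number of components.

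**Relevant work and contribution.** The standard method is cloning, with a small perturbation that separates the copies [15, 24, 29]. The effect of the perturbation has to be checked empirically, and its choice is a subject of current research [1]. Rigorous guidance on its timing is available for the tent and logistic maps [14].

Leitão, Lopes and Altmann [21] identified as largely open whether Markov chain Monte Carlo can systematically sample rare trajectories of deterministic chaos, and at what cost. For Lyapunov exponents and escape times they designed proposals and observed polynomial scaling numerically. Metropolis schemes on digit sequences are used in [8], and pseudo-orbits serve as proposals for likelihood computations in [11]. Rigorous schemes for rate functions of Anosov maps discretize a transfer operator [7], which produces matrices of size exponential in $N$.

Our main result, Theorem 3.1, answers the question for weakly coupled uniformly hyperbolic maps of a torus and sums of single-site observables. The network is arbitrary and may be a lattice or all-to-all. We know of no earlier polynomial guarantee in both $N$ and $n$ for this class.

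The basic tool is an exact reweighting of shadowing orbits, Theorem 2.1. We use the correction direction of least squares shadowing [28]. Unweighted shadows can have the wrong statistics [6], and our weight removes this error. The degree argument behind it has a counterpart on Wiener space [26].

Several ideas in the analysis are classical. Weakly coupled maps have long been related to high-temperature Gibbs fields [3, 5, 19]. We also use block conditions and path coupling [4, 10, 13], a two-scale decomposition in the spirit of [16], and annealing [18].

The result has limitations. It requires uniform hyperbolicity, weak coupling and access to derivatives of the map. The constants are not explicit and may be large, and we report no numerical experiments.

**Organization of the article.** Section 2 introduces the change of measure. Section 3 states the assumptions and the main result and describes the sampler. Section 4 gives two examples, and Section 5 contains the proof. The appendices treat two properties of the single-site map and the implementation.

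## 2 Importance sampling of deterministic dynamics

Let $\mathbb T=\mathbb R^m/\mathbb Z^m$. We write $|\cdot|$ for the maximum norm and the corresponding distance. Given $f:\mathbb T\to\mathbb T$ and $\varphi:\mathbb T^2\to\mathbb R^m$, consider the map

$$F(x)_i=f(x_i)+\kappa\Phi_i(x),\qquad \Phi_i(x)=\sum_{j=1}^Na_{ij}\varphi(x_i,x_j),\qquad x\in\mathbb T^N. \tag{2.1}$$

Let $X_0$ be uniform on $\mathbb T^N$, and let $X_{k+1}=F(X_k)$ for $0\le k<n$, where $n\geq1$.

A pair $p=(i,k)$ with $0\le k\le n$ is a *vertex*, with site $i$ and time $t_p=k$. The vertices of one site form a *column*. There are $V=N(n+1)$ vertices, and path space is $\Omega=\mathbb T^V$. We are interested in the tail of $S(X)$ and in $Z(\beta)$, where

$$S(y)=\sum_{i,k}g_{i,k}(y_{i,k}),\qquad Z(\beta)=\mathbf E\,e^{\beta S(X)},\qquad 0\le\beta\le1 .$$

Assumptions 1 and 2 of Section 3 are in force throughout this section.

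### 2.1 Reference process and its shadow

Let $\mathbf Q$ be the law of the uncoupled noisy dynamics

$$z_{i,k+1}=f(z_{i,k})+\xi_{i,k}. \tag{2.2}$$

Here the $z_{i,0}$ are uniform on $\mathbb T$, the $\xi_{i,k}$ are uniform on $[-\delta,\delta]^m$, and all are independent. The noise level $\delta$ will not depend on $N$, $n$ or the required accuracy. For any $z\in\Omega$, equation (2.2) defines $\xi=\xi(z)$. We call $z$ *admissible* if $|\xi(z)|\le\delta$.

Introduce the linearized equations of motion $L=L(z)$ and $L_\kappa(y)$ by

$$(Lv)_{i,k}=v_{i,k+1}-Df(z_{i,k})v_{i,k},\qquad (L_\kappa(y)v)_k=v_{k+1}-DF(y_k)v_k,\qquad k<n.$$

For admissible $z$ we look for a true orbit of the form

$$y(z)=z+L^T\lambda .$$

This is an orbit of $F$ provided that

$$LL^T\lambda=-\xi+\mathcal N(z,L^T\lambda), \tag{2.3}$$

where

$$\mathcal N_{i,k}(z,v)=f(z_{i,k}+v_{i,k})-f(z_{i,k})-Df(z_{i,k})v_{i,k}+\kappa\Phi_i(z_k+v_k)$$

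is computed with a lift of $f$. Let $G$ be the derivative of $z\mapsto L(z)^T\lambda$ at fixed $\lambda$. It is block diagonal, with blocks $-D^2(\lambda_{i,k}\cdot f)(z_{i,k})$ for $k<n$ and zero for $k=n$. Define the weight

$$W(z)=\frac{\det(I+G)\,\det\big(L(I+G)^{-1}L^T\big)}{\det\big(L_\kappa(y)L^T\big)}. \tag{2.4}$$

Section 5.1 provides $b,\delta,\kappa_1>0$, depending only on $f$ and $\varphi$, with the following properties. For $0\le\kappa\le\kappa_1$, equation (2.3) has a unique solution with $|\lambda|\le b$. It is smooth in $z$, and the three determinants in (2.4) are positive.

### 2.2 Change of measure

**Theorem 2.1.** *For $0\le\kappa\le\kappa_1$ and every bounded measurable $\psi$ on $\Omega$,*

$$\mathbf E\,\psi(X)=\mathbf E_{\mathbf Q}\big[\psi(y(z))\,W(z)\big].$$

*Proof.* Fix the noise $\xi$. Then $z$ is a smooth function of $x=z_0$, and so is $h(x)=y(z)_0$. We first show that $\det Dh=W$.

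Let $\Pi$ be the projection onto the coordinates at time $0$, and put $\Xi=\partial z/\partial x$. Then $\Pi\Xi=I$ and $L\Xi=0$. Moreover,

$$\frac{\partial y}{\partial x}=(I+G)\Xi+L^T\frac{\partial\lambda}{\partial x},\qquad L_\kappa(y)\frac{\partial y}{\partial x}=0 .$$

The square matrices $\binom{\Pi}{L}$ and $\binom{\Pi}{L_\kappa(y)}$ are block triangular in time with identity diagonal, so they have determinant one.

Consider the square matrix $\Theta=[(I+G)\Xi,\ L^T]$. Column operations turn it into $[\partial y/\partial x,\ L^T]$. Multiplying on the left by $\binom{\Pi}{L_\kappa(y)}$ gives

$$\det\Theta=\det Dh\,\det(L_\kappa(y)L^T).$$

On the other hand, $\Theta=(I+G)[\Xi,\ (I+G)^{-1}L^T]$. Multiplying the second factor on the left by $\binom{\Pi}{L}$ gives

$$\det\Theta=\det(I+G)\det(L(I+G)^{-1}L^T).$$

Hence $\det Dh=W>0$.

The map $h(x)=x+(L^T\lambda)_0$ is homotopic to the identity, so it has degree one. As its Jacobian is positive, it is a diffeomorphism of $\mathbb T^N$. The change of variables formula proves the identity for fixed $\xi$, and we average over $\xi$. ∎

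Consequently

$$\mu_\beta=Z(\beta)^{-1}e^{H_\beta}\,\mathbf Q,\qquad H_\beta=\log W+\beta\,S\circ y, \tag{2.5}$$

is a probability measure. Its image under $y$ is the law of $X$ tilted by $e^{\beta S}$.

## 3 Importance sampling of coupled chaotic maps

### 3.1 Main result

**Assumption 1.** The map $f$ is a $C^\infty$ Anosov diffeomorphism or a $C^\infty$ expanding map of $\mathbb T$, and $\varphi$ is $C^\infty$.

**Assumption 2.** For every $i$, $\sum_j|a_{ij}|\le1$ and $\sum_j|a_{ji}|\le1$.

**Assumption 3.** There are $\Lambda'\ge\Lambda\ge1$ and a given set $\mathcal O$ of at most $s$ sites such that $\|g_{i,k}\|_{C^2}\le\Lambda$ for $i\notin\mathcal O$ and $\|g_{i,k}\|_{C^2}\le\Lambda'$ for $i\in\mathcal O$.

We assign unit cost to real arithmetic, comparisons, exponentials, logarithms and uniform random numbers. The same holds for evaluations of $f,Df,D^2f,\varphi,D\varphi$ and $g_{i,k}$. The tuning constants of the algorithms are fixed in advance, as functions of $f,\varphi,\Lambda,\Lambda',s$.

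**Theorem 3.1.** *There is $\kappa_0=\kappa_0(f,\varphi,\Lambda)>0$ such that the following holds under Assumptions 1–3. Let $0\le\kappa\le\kappa_0$ and $\varepsilon,\tau\in(0,\frac12)$, and put $\mathcal L=\log(V/(\varepsilon\tau))$. There are randomized algorithms for the tasks below, with a constant $C$ depending only on $f,\varphi,\Lambda,\Lambda',s$.*

*(a) At expected cost $CV^6\mathcal L^2$, output to accuracy $\tau$ an orbit of $F$ whose law is within $\varepsilon$, in total variation, of the law of $X$ tilted by $e^S$.*

*(b) At expected cost $CV^8\varepsilon^{-2}\mathcal L^2$, output $\hat Z$ such that $|\hat Z/Z(1)-1|\le\varepsilon$ with probability at least $3/4$.*

*(c) Let $u\in\mathbb R$ satisfy*

$$\mathbf P(S(X)\ge u+\Delta)\ge2e^{-\Delta}\quad\text{for some }\Delta>0. \tag{3.1}$$

*At the same cost as in (b), output $\hat p$ such that, with probability at least $3/4$,*

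$$(1-\varepsilon)\,\mathbf P(S(X)\ge u)\le\hat p\le(1+\varepsilon)\,\mathbf P(S(X)\ge u-\tau).$$

**Remark 3.2.**

1. The threshold $\kappa_0$ does not depend on $N$, $n$, the network, $\Lambda'$ or $s$. Taking $\kappa=0$ and $N=1$ covers every single map in Assumption 1, with observables of any strength.
2. Condition (3.1) says that the tilt is strong enough to reach the level $u$. Suppose $\mathbf P(S(X)\ge u+\zeta n)\ge e^{-\zeta'n}$ with $\zeta,\zeta'>0$. Then (3.1) holds after $S$ and $u$ are multiplied by $(\zeta'+1)/\zeta$. For an observable supported on $\mathcal O$, this changes only $\Lambda'$.
3. The tolerance $\tau$ is needed because the orbit is computed by iteration. It enters the cost only logarithmically.
4. If the $g_{i,k}$ are log-likelihoods of noisy observations, then (a) samples the posterior and (b) computes the likelihood of the data.

### 3.2 The sampler

For a set $\mathcal S$ of sites, the *blocks of length $\ell$ over $\mathcal S$* are

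$$\mathcal S\times\big([t,t+\ell-1]\cap[0,n]\big),\qquad 1-\ell\le t\le n,$$

counted with multiplicity. Each vertex over $\mathcal S$ lies in exactly $\ell$ of them.

To measure the influence of a site on $\mathcal O$, let $\bar a_{ij}=|a_{ij}|+|a_{ji}|$ and

$$\rho=\sum_{j\ge0}4^{-j}\bar a^{\,j}\,\big(\mathbf 1_{\mathcal O}+N^{-1}\mathbf 1\big).$$

By Assumption 2,

$$\rho>0,\qquad \rho\ge1\text{ on }\mathcal O,\qquad \bar a\rho\le4\rho,\qquad \sum_i\rho_i\le2(s+1). \tag{3.2}$$

For a vertex $p$, we write $\rho_p$ for the value at its site. The *core* is $\mathcal C=\{i:\rho_i>\rho_*\}$ for a small constant $\rho_*$. If $s=0$, we take $\mathcal C=\emptyset$.

Let $\mathcal B$ consist of the blocks of length $\ell$ over each single site outside $\mathcal C$, together with the blocks of length $\ell'$ over $\mathcal C$ if the core is not empty. The constants $\rho_*,\ell,\ell'$ are chosen in Section 5.3.

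The sampler starts from $z\sim\mathbf Q$. In each step it picks $B\in\mathcal B$ uniformly and resamples $z_B$ from its conditional law under $\mu_\beta$. At the end it returns $y(z)$. Appendix B shows that one step requires a bounded expected number of evaluations of $H_\beta$.

## 4 Examples

### 4.1 Space-time averages

For $g\in C^2(\mathbb T)$, let $\bar g$ be the maximum of $\int g\,d\nu$ over all $f$-invariant probability measures $\nu$. Every level below $\bar g$ can be treated.

**Corollary 4.1.** *Let $\alpha<\bar g$. There is $\kappa_0(f,\varphi,g,\alpha)>0$ such that, for $0\le\kappa\le\kappa_0$, every network, every nonempty set $\mathcal A$ of sites and every $n$, the probability*

$$\mathbf P\Big(\frac1{|\mathcal A|(n+1)}\sum_{i\in\mathcal A}\sum_{k=0}^ng(X_{i,k})\ge\alpha\Big)$$

*can be approximated as in Theorem 3.1(c).*

*Proof.* Put $V'=|\mathcal A|(n+1)$. Integrating against a maximizing measure, we find an orbit segment $x_0,\dots,x_n$ of $f$ on which the average of $g$ is at least $\bar g$.

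Let $\mathcal U$ be the event that $|z_{i,k}-x_k|\le\delta'$ for all $i\in\mathcal A$ and all $k$. For small $\delta'$ these columns have $|\xi|\le C\delta'\le\delta$, so $\mathbf Q(\mathcal U)\ge(2\delta')^{mV'}$. We now use (5.3) below. Its first bound gives $\mu_0(\mathcal U)\ge e^{-K_0V'}\mathbf Q(\mathcal U)$. Its second bound gives $|y_{i,k}-x_k|\le C(\delta'+\kappa)$ on $\mathcal U$ for $i\in\mathcal A$.

Fix $\delta'$ small and let $\kappa$ be small. By Theorem 2.1, the average in the statement is at least $(\alpha+\bar g)/2$ with probability at least $e^{-C_1V'}$, where $C_1$ depends only on $f,\varphi,g,\alpha$.

Choose $\theta=2(C_1+1)/(\bar g-\alpha)$. Set $g_{i,k}=\theta g$ on $\mathcal A$ and $g_{i,k}=0$ elsewhere. Then (3.1) holds with $u=\theta\alpha V'$ and $\Delta=(C_1+1)V'$. Apply Theorem 3.1 with $s=0$. ∎

### 4.2 Strong observables on the whole network

The next example shows why $\kappa_0$ depends on $\Lambda$.

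**Proposition 4.2.** *For each $f$ there are $\varphi$ and $C,\kappa_2>0$ with the following property. For $0<\kappa\le\kappa_2$ and $\Lambda=C/\kappa$, approximating $\log Z(1)$ within additive error $1$ is NP-hard, already for $n=1$ and $s=0$.*

*Proof.* Choose small disjoint balls $U_\pm$ and $\kappa_2>0$ such that the $\kappa_2$-neighbourhoods of $f(U_\pm)$ lie in small balls $U''_\pm$ with disjoint closures. Choose smooth functions as follows:

- $|\sigma|\le1$, and $\sigma=\pm1$ on $U_\pm$;
- $\partial_1h=\mp1$ on $U''_\pm$;
- $\psi\le0$, with $\psi=0$ on smaller balls $U'_\pm\subset U_\pm$ and $\psi=-4\|\partial_1h\|_\infty$ outside $U_+\cup U_-$.

Given a cubic graph, let $a_{ij}=1/3$ on its edges and zero otherwise. Let $\varphi(x,x')=\sigma(x')e_1$. With $g_{i,0}=\theta(\kappa\psi-h\circ f)$ and $g_{i,1}=\theta h$, we have

$$S=\theta\sum_i\big[\kappa\psi(x_i)+h(f(x_i)+\kappa\Phi_i(x))-h(f(x_i))\big].$$

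Moving one $x_i$ from outside $U_+\cup U_-$ into $U'_+$ changes the terms containing $h$ by at most $4\theta\kappa\|\partial_1h\|_\infty$ in total. Such a move therefore does not decrease $S$.

If all $x_i$ lie in $U_+\cup U_-$, then $S\le\theta\kappa(\frac43\mathrm{cut}-N)$, where the cut is defined by the signs $\sigma(x_i)$. Equality holds if all $x_i$ lie in $U'_+\cup U'_-$. Hence

$$\big|\log Z(1)-\theta\kappa\big(\tfrac43\mathrm{maxcut}-N\big)\big|\le C_2N,$$

with $C_2$ independent of $\theta$ and $\kappa$. Since $\mathrm{maxcut}\ge3N/4$, taking $\theta\kappa$ to be a large constant approximates the maximum cut within any prescribed ratio greater than one. For some such ratio this is NP-hard on cubic graphs [2]. ∎

## 5 Proof of the main result

**Idea of the proof.** The function $H_\beta$ has interactions of order one along each column, and they decay exponentially in time. Outside the core, its interactions between columns are small. Long time blocks overcome the former, and weak coupling controls the latter. Averaging out the sites outside the core leaves a one-dimensional system, for which no smallness is needed.

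We first state three technical results and deduce the theorem from them. For a $C^2$ function $H$ and vertices $p,q$, let

$$|\partial_pH|=\sum_{j}\sup\Big|\frac{\partial H}{\partial z_p^j}\Big|,\qquad J_{pq}=\sum_{j,l}\sup\Big|\frac{\partial^2H}{\partial z_p^j\,\partial z_q^l}\Big|.$$

These numbers bound the finite differences of $H$ at $p$, and its mixed differences at $p$ and $q$. Write $p\not\sim q$ if the two vertices lie in different columns.

**Proposition 5.1.** *The maps $y$ and $\log W$ extend smoothly to all of $\Omega$. There are $\gamma>0$ and $K_0\ge1$, depending only on $f$ and $\varphi$, such that for $0\le\kappa\le\kappa_1$ both $H=H_\beta$ and $H=S\circ y$ satisfy*

$$|\partial_pH|+\sum_qe^{\gamma|t_p-t_q|}J_{pq}\le K_0(\Lambda+\Lambda'\rho_p), \tag{5.1}$$

$$\sum_{q\not\sim p}e^{\gamma|t_p-t_q|}J_{pq}\le K_0(\Lambda\kappa+\Lambda'\rho_p). \tag{5.2}$$

*The terms with $\Lambda'$ are absent if $s=0$. Moreover, with $z$ admissible in the second bound,*

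$$|\partial_p\log W|\le K_0,\qquad \max_k|y_{i,k}-z_{i,k}|\le K_0\big(\max_k|\xi_{i,k}|+\kappa\big). \tag{5.3}$$

By (3.2), the right side of (5.1) is at most $K_1=K_0(\Lambda+2(s+1)\Lambda')$.

The second result concerns general measures $\nu\propto e^H\mathbf Q$ with $H\in C^2$. Here $\mathbf Q$ is the law of finitely many independent columns. Each is a Markov chain on a torus, with uniform initial law and a transition density $\pi$ whose iterates satisfy

$$c\le\pi^{(j)}(w,w')\le c^{-1}\quad(j\ge r),\qquad \int\pi^{(j)}(w,w')\,dw\ge c\quad(j\ge1). \tag{5.4}$$

Lemma A.2 verifies (5.4) for (2.2). We write $\mathrm{Var}_B$ for the variance conditional on the vertices outside $B$, and $\mathrm{osc}_p$ for the maximal change of a function when only $z_p$ varies.

**Proposition 5.2.** *Given $K,\gamma,r,c$, there are $\ell\ge r$, $\eta\in(0,1)$ and $\gamma'\in(0,\gamma]$ with the following property. Suppose that for all $p$,*

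$$|\partial_pH|+\sum_qe^{\gamma|t_p-t_q|}J_{pq}\le K,\qquad\sum_{q\not\sim p}e^{\gamma|t_p-t_q|}J_{pq}\le\eta. \tag{5.5}$$

*Consider the blocks of length $\ell$ over single columns, and let $v$ be the number of vertices. Then, for bounded $\psi,\psi'$:*

*(i) After $t$ random block updates, from any starting point, the total variation distance to $\nu$ is at most $ve^{-t/(2v)}$.*

*(ii) $\mathrm{Var}_\nu\psi\le\sum_B\mathbf E_\nu\mathrm{Var}_B\psi$.*

*(iii) For positive weights with $\omega_q\le\omega_pe^{\gamma'|t_p-t_q|}$ for all $p,q$,*

$$|\mathrm{Cov}_\nu(\psi,\psi')|\le2e\ell\,\max_p\frac{\mathrm{osc}_p\psi}{\omega_p}\,\sum_q\omega_q\,\mathrm{osc}_q\psi'.$$

**Proposition 5.3.** *There is $\kappa_0(f,\varphi,\Lambda)>0$, and there are choices of $\rho_*,\ell,\ell'$, such that for $0\le\kappa\le\kappa_0$, $\beta\in[0,1]$ and bounded $\psi$,*

$$\mathrm{Var}_{\mu_\beta}\psi\le C(n+1)\sum_{B\in\mathcal B}\mathbf E_{\mu_\beta}\mathrm{Var}_B\psi. \tag{5.6}$$

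*Every block has at most $C$ vertices, and $|\mathcal B|\le CV$. Here $C$ depends only on $f,\varphi,\Lambda,\Lambda',s$.*

*Proof of Theorem 3.1.* We write $S$ for $S\circ y$.

(a) The transition operator of the sampler is an average of conditional expectations, so it is self-adjoint and nonnegative on $L^2(\mu_\beta)$. By (5.6), its spectral gap is at least $1/(CV^2)$. By (5.1), $d\mathbf Q/d\mu_\beta\le e^{K_1V}$. Therefore $CV^2(V+\log(1/\varepsilon'))$ steps give total variation error at most $\varepsilon'$.

Each step has expected cost at most $CV^3\mathcal L$, by Appendix B. Together with Theorem 2.1, this proves (a).

Below we use polynomially many independent samples. We choose $\varepsilon'$ so small that they can all be coupled with exact samples, except with probability $1/100$.

(b) Let $j_*=\lceil10\Lambda'V\rceil$ and $\beta_j=j/j_*$. We have $Z(0)=1$ and

$$Z(\beta_{j+1})/Z(\beta_j)=\mathbf E_{\mu_{\beta_j}}e^{S/j_*}.$$

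The integrand lies in $[e^{-0.1},e^{0.1}]$, so its relative variance is at most one. Estimate each ratio with $n_*=\lceil Cj_*/\varepsilon^2\rceil$ samples. The product estimating any given $Z(\beta_j)$ is unbiased and has relative variance at most $(1+1/n_*)^{j_*}-1$. For large $C$, Chebyshev's inequality gives relative error at most $\varepsilon/3$ with probability $0.95$. This uses $O(V^2/\varepsilon^2)$ samples.

(c) Let $\hat S(z)$ be the value computed with a fixed number of iterations, chosen so that $|\hat S-S|\le\tau/2$. Put $A=\{\hat S\ge u-\tau/2\}$. Then

$$\{S\ge u\}\subset A\subset\{S\ge u-\tau\},$$

so by Theorem 2.1 it suffices to estimate $\mu_0(A)$.

Condition (3.1) gives $Z(1)\ge2e^u$, and hence $\mu_1(A^c)\le e^u/Z(1)\le1/2$. The numbers $q_j=\mu_{\beta_j}(A)$ therefore satisfy $q_{j_*}\ge1/2$. They also satisfy $q_{j+1}\le e^{0.2}q_j$.

With $O(V\log V)$ samples we estimate all $q_j$ within $0.05$, with probability $0.95$. Let $j$ be the first index whose estimate is at least $0.4$. If $j=0$, then $\mu_0(A)\ge0.35$ and a plain average suffices. Otherwise $0.35\le q_j\le0.55$. With $\beta=\beta_j$, we use

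$$\mu_0(A)=Z(\beta)\,e^{-\beta u}\,\mathbf E_{\mu_\beta}\big[\mathbf 1_Ae^{-\beta(S-u)}\big]. \tag{5.7}$$

The integrand lies in $[0,2]$. It remains to bound its mean from below.

Fix a block $B$ and the configuration outside it. If $\mathrm{Var}_B\mathbf 1_A>0$, then $S<u$ for some value of $z_B$. By (5.1), $S\le u+C$ for all values of $z_B$. It follows that

$$\mathbf E_{\mu_\beta}\mathrm{Var}_B\mathbf 1_A\le\mu_\beta(A\cap\{S\le u+C\}).$$

Since $\mathrm{Var}_{\mu_\beta}\mathbf 1_A\ge1/5$, inequality (5.6) shows that the right side is at least $1/(CV^2)$.

The integrand in (5.7) thus has relative variance $O(V^2)$. With $O(V^2/\varepsilon^2)$ samples we obtain its mean within relative error $\varepsilon/3$, with probability $0.95$. Part (b) supplies $Z(\beta)$, which completes the proof. ∎

### 5.1 Estimates for the shadow and the weight

We prove Proposition 5.1. In this subsection, constants depend only on $f$ and $\varphi$.

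**Extension to all paths.** Let $\delta_0$ be as in Lemma A.1. Take a smooth $\vartheta:\mathbb T\to[0,1]$ that vanishes for $|\xi|\le\delta_0/2$ and equals one for $|\xi|\ge\delta_0$. For $z\in\Omega$, define

$$M(z)=LL^T+\mathrm{diag}\big(\vartheta(\xi_{i,k})\big).$$

We claim that $M\ge c_1I$ with $c_1>0$. Split $\lambda=\lambda'+\lambda''$, where $\lambda''$ is the part supported on indices with $|\xi_{i,k}|>\delta_0$. The maximal runs of the other indices involve disjoint sets of vertices. Lemma A.1, applied to each run, gives

$$|\lambda'|_2\le C|L^T\lambda'|_2\le C\big(|L^T\lambda|_2+|\lambda''|_2\big).$$

The claim follows because $\langle\lambda,M\lambda\rangle\ge|L^T\lambda|_2^2+|\lambda''|_2^2$.

The matrix $M$ is also bounded by some $C_1I$. It is block tridiagonal in time and does not connect different columns. As in [9], the series $M^{-1}=C_1^{-1}\sum_j(I-M/C_1)^j$ gives $\gamma>0$ such that

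$$|(M^{-1})_{pq}|\le Ce^{-2\gamma|t_p-t_q|},\qquad (M^{-1})_{pq}=0\quad\text{if }p\not\sim q. \tag{5.8}$$

**A norm for derivatives.** Until the final step of this subsection, indices denote scalar coordinates. Each has a site and a time. A *field of order $d$* is a family $T_{p_1\dots p_d}$ of smooth functions of $z$, $\kappa$ and possibly an auxiliary vector variable in a fixed ball. Put

$$\|T\|=\max_{j,j'}\ \max_{p_j}\sum_{p_l:\,l\ne j}\frac{\rho_{p_{j'}}}{\rho_{p_j}}\,e^{\gamma\,\mathrm{diam}(p_1,\dots,p_d)}\sup|T_{p_1\dots p_d}|.$$

Here diam is the largest difference of times, and $j'=j$ is allowed. We use three operations.

- A product $T_{p\mathbf q}T'_{p\mathbf r}$ with one shared index has norm at most $\|T\|\|T'\|$. To see this, note that diameters are subadditive, split the ratio of weights at $p$, and sum first over the factor that does not contain the fixed index.
- Summing over one index, when $d\geq2$, does not increase the norm.
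- Setting two indices equal does not increase the norm.

In particular, the norm is submultiplicative on matrices.

Differentiation with respect to $z$ or the auxiliary variable adds an index. Call a field *regular* if it and each of its derivatives, including those in $\kappa$, have norms bounded uniformly in $N$, $n$, $(a_{ij})$ and $\rho$.

By the product rule, the three operations preserve regularity. By the chain rule, so does substituting a regular vector field for the auxiliary variable. If a regular matrix has an inverse of uniformly bounded norm, then that inverse is regular, by $\partial T^{-1}=-T^{-1}(\partial T)T^{-1}$ and induction.

The fields $L$, $M$, $G(z,\lambda)$ and $\mathcal N(z,v)$ are regular for $|\lambda|,|v|\le1$. Indeed, their entries and derivatives involve times at most one apart. They either involve one site and are bounded, or involve two sites $i,j$ and are bounded by $C\bar a_{ij}$. Assumption 2 and $\bar a\rho\le4\rho$ then bound the norms. By (5.8), $M^{-1}$ is regular too.

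**Solution of the shadowing equation.** For $\delta\le\delta_0/2$, choose a smooth $\chi:\mathbb T\to\mathbb R^m$ with $|\chi|\le2\delta$ and $\chi(\xi)=\xi$ for $|\xi|\le\delta$. On all of $\Omega$, consider the equation

$$\lambda=M^{-1}\big[-\chi(\xi)+\mathcal N(z,L^T\lambda)\big]. \tag{5.9}$$

For admissible $z$ it coincides with (2.3). With $y=z+L^T\lambda$, set

$$E_1=M^{-1}L\big((I+G)^{-1}-I\big)L^T,\qquad E_2=M^{-1}\big(L_\kappa(y)-L\big)L^T.$$

The derivative of the right side of (5.9) with respect to $\lambda$ is $-E_2$.

For small $b$, $|\lambda|\le b$ and $\kappa\le\kappa_1$, the right side of (5.9) is bounded by $C(\delta+b^2+\kappa_1)$. The norms of $G$, $E_1$ and $E_2$ are bounded by $C(b+\kappa_1)$. Choose $b$ small, and then $\delta$ and $\kappa_1$ much smaller than $b$. The three norms are now at most $1/2$, and (5.9) is a contraction of the ball into its interior. Its solution is smooth by the implicit function theorem.

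Estimating (5.9) in a single column gives

$$\max_k|\lambda_{i,k}|\le C\Big(\max_k|\chi(\xi_{i,k})|+\kappa+b\max_k|\lambda_{i,k}|\Big).$$

For small $b$ the last term can be absorbed. This proves the second bound in (5.3).

Repeated differentiation of (5.9) expresses $(I+E_2)$ times any derivative of $\lambda$ through regular fields and lower derivatives of $\lambda$. These expressions use only the operations above. Since $\|(I+E_2)^{-1}\|\le2$, induction shows that $\lambda$ is regular. Hence so are $\nabla y$, $G$, $E_1$ and $E_2$.

Define

$$\log W=\log\det(I+G)+\log\det(I+E_1)-\log\det(I+E_2). \tag{5.10}$$

All three determinants are positive, because the perturbations have norm at most $1/2$. For admissible $z$ we have $M=LL^T$, so (5.10) agrees with (2.4). The formula

$$\partial_p\log\det(I+E)=\sum_{q,q'}\big((I+E)^{-1}\big)_{qq'}\,\partial_pE_{q'q}$$

shows that $\nabla\log W$ is regular. This includes the first bound in (5.3).

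**Interactions between columns.** At $\kappa=0$, equation (5.9) splits into one equation for each column, and $\log W$ is a sum over columns. Thus the entries of $\nabla y$, $\nabla^2y$ and $\nabla^2\log W$ whose indices involve more than one column vanish at $\kappa=0$. Their $\kappa$-derivatives have bounded norm. At a given $\kappa$, these entries therefore form fields of norm at most $C\kappa$.

It remains to treat the observable. Denote the gradient and Hessian of $S$ at $y$ by $g'$ and $g''$. The matrix $g''$ connects only coordinates of the same vertex, and

$$\partial_p(S\circ y)=\sum_wg'_w\,\partial_py_w,$$

$$\partial_p\partial_q(S\circ y)=\sum_{w,w'}g''_{ww'}\,\partial_py_w\,\partial_qy_{w'}+\sum_wg'_w\,\partial_p\partial_qy_w.$$

The terms with $w$ outside $\mathcal O$ contribute at most $C\Lambda$ to (5.1). If $p\not\sim q$, each such term contains an entry involving two columns. They therefore contribute at most $C\Lambda\kappa$ to (5.2).

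For $w$ over $\mathcal O$, bound the derivatives of $g$ by $\Lambda'\rho_w$. Using the norm with fixed index $p$ and weighted index $w$, we see that these terms contribute at most $C\Lambda'\rho_p$ to either bound. Passing from scalar coordinates to vertices costs a factor depending only on $m$. ∎

### 5.2 Estimates for the block dynamics

We prove Proposition 5.2. Constants now depend only on $K,\gamma,r,c$.

For a block $B$, let $\nu_B^z$ be the law with density proportional to $e^H$ times the factors $\pi$ that involve a vertex of $B$. If $\ell\ge r$, then (5.4) shows that this law is defined for *every* configuration outside $B$, admissible or not. It is a version of the conditional law.

Let $z,z'$ differ only at a vertex $p\notin B$. Let $d_B$ be the infimum, over couplings of $\nu_B^z$ and $\nu_B^{z'}$, of the expected number of disagreeing vertices.

If the logarithm of the ratio of two probability densities has oscillation at most $x$, their total variation distance is at most $x$. Consequently, unless $p$ is next to $B$ in the same column,

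$$d_B\le\ell\sum_{q\in B}J_{pq}. \tag{5.11}$$

**Lemma 5.4.** *If $p$ and $B$ lie in the same column, then $d_B\le C(R+\ell e^{-\gamma R})$ for every integer $R\ge1$.*

*Proof.* Suppose that $p$ precedes $B$, and reveal the block forward in time. At time $t$, compare the conditional laws of the rest of the block given two different pasts of the column.

By (5.5), the difference between the two values of $H$, as a function of the unrevealed vertices, has oscillation at most $K'=K/(e^\gamma-1)$. If the pasts agree at the last $R$ times, the oscillation is at most $K'e^{-\gamma R}$, and the factors $\pi$ are identical. In that case the two laws have total variation distance at most $K'e^{-\gamma R}$.

For arbitrary pasts, integrate out the next $r$ vertices. Freezing these vertices in $H$ costs a factor between $e^{-Kr}$ and $e^{Kr}$. The integral then produces a factor $\pi^{(r+1)}\in[c,1/c]$. Hence the marginal laws of the vertices from time $t+r$ onward have density ratio at least

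$$c_*=c^4e^{-4Kr-K'}.$$

We can therefore couple the next $r+R$ vertices so that the last $R$ agree with probability at least $c_*$. Repeat this until it succeeds or fewer than $r+R$ vertices remain. After a success, couple the whole remainder maximally. The expected number of disagreements is at most

$$(r+R)(1+1/c_*)+\ell K'e^{-\gamma R}.$$

If $p$ follows $B$, reveal the block backward. The argument used only the product form of the density and the two-sided bound on $\pi^{(r+1)}$, so it applies unchanged. ∎

*Proof of Proposition 5.2.* Put $R=\lceil2\gamma^{-1}\log\ell\rceil$ and $\gamma'=\min(\gamma/2,1/\ell)$. Take $\ell\geq\max(2,r)$ so large that $R\le\ell$. Let $D_B$ be the distance in time from $p$ to $B$, and consider

$$\Sigma=\sum_{B\not\ni p}d_B\,e^{\gamma'(D_B+\ell)}.$$

Blocks in other columns contribute at most $e\ell^2\eta$, by (5.11) and (5.5). In the column of $p$, at most two blocks have any given positive distance. Those with $D_B>R$ contribute at most $C\ell e^{-\gamma R/2}\le C$, again by (5.11). Those with $D_B\le R$ contribute at most $CR^2$, by Lemma 5.4. Thus

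$$\Sigma\le C\log^2\ell+e\ell^2\eta.$$

Fix $\ell$ such that the first term is at most $\ell/4$, and put $\eta=1/(4e\ell)$. Then $\Sigma\le\ell/2$.

Let $\mathcal P$ be the transition operator, and let $n_B\le\ell v$ be the number of blocks. For weights as in (iii), write $[\psi]_\omega=\max_p\mathrm{osc}_p\psi/\omega_p$.

Updating any of the $\ell$ blocks that contain $p$ removes the disagreement between $z$ and $z'$. Updating another block keeps it, and adds expected weight at most $d_B\,\omega_pe^{\gamma'(D_B+\ell)}$. Hence

$$[\mathcal P\psi]_\omega\le\varrho\,[\psi]_\omega,\qquad\varrho=1-\frac{\ell}{2n_B}. \tag{5.12}$$

Taking $\omega\equiv1$ and $\psi$ an indicator function proves (i).

In particular, $\mathcal P^t\psi$ converges uniformly at rate $\varrho^t$ for every bounded $\psi$. The operator $\mathcal P$ is self-adjoint and nonnegative. By the spectral theorem,

$$(1-\varrho)\,\mathrm{Var}_\nu\psi\le\langle\psi,(I-\mathcal P)\psi\rangle=n_B^{-1}\sum_B\mathbf E_\nu\mathrm{Var}_B\psi.$$

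Since $\ell\ge2$, this proves (ii).

Finally,

$$\mathrm{Cov}_\nu(\psi,\psi')=\sum_{t\ge0}n_B^{-1}\sum_B\mathbf E_\nu\mathrm{Cov}_B(\mathcal P^t\psi,\psi').$$

The weights vary by a factor of at most $e$ within a block. By (5.12), each conditional covariance is at most

$$e\ell\,\varrho^t[\psi]_\omega\sum_{q\in B}\omega_q\,\mathrm{osc}_q\psi'$$

in absolute value. Each vertex lies in $\ell$ blocks, and $n_B^{-1}\sum_t\varrho^t=2/\ell$. This proves (iii). ∎

### 5.3 Averaging over the sites outside the core

We prove Proposition 5.3. Write $H=H_\beta$ and $\mu=\mu_\beta$.

Take $\ell,\eta,\gamma'$ from Proposition 5.2 with $K=K_0(\Lambda+1)$, and set

$$\kappa_0=\min\Big(\kappa_1,\frac{\eta}{2K_0\Lambda}\Big),\qquad\rho_*=\frac{\eta}{2K_0\Lambda'}.$$

Then $\kappa_0$ depends only on $f,\varphi,\Lambda$. By (3.2), $|\mathcal C|\le2(s+1)/\rho_*$.

For every fixed value of the core columns $z_{\mathcal C}$, Proposition 5.1 shows that $H$ satisfies (5.5) in the remaining variables. Hence

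$$\mathbf E_\mu\mathrm{Var}(\psi\mid z_{\mathcal C})\le\mathcal E,\qquad \mathcal E:=\sum_{B\text{ outside }\mathcal C}\mathbf E_\mu\mathrm{Var}_B\psi. \tag{5.13}$$

If the core is empty, we are done.

**The effective system on the core.** The marginal law of $z_{\mathcal C}$ is proportional to $e^{\bar H}\mathbf Q$, where

$$\bar H(z_{\mathcal C})=\log\int e^{H}\,\mathbf Q(dz_{\mathcal C^c}).$$

For scalar coordinates $p,q$ in the core,

$$\partial_p\bar H=\mathbf E[\partial_pH\mid z_{\mathcal C}],$$

$$\partial_p\partial_q\bar H=\mathbf E[\partial_p\partial_qH\mid z_{\mathcal C}]+\mathrm{Cov}(\partial_pH,\partial_qH\mid z_{\mathcal C}).$$

Apply Proposition 5.2(iii) to the conditional law, with $\omega_w=e^{-\gamma'|t_w-t_p|}$. By (5.1),

$$[\partial_pH]_\omega\le K_1,\qquad\sum_w\omega_w\,\mathrm{osc}_w(\partial_qH)\le K_1e^{-\gamma'|t_p-t_q|}.$$

Therefore $|\partial_p\bar H|\le K_1$ and $|\partial_p\partial_q\bar H|\le Ce^{-\gamma'|t_p-t_q|}$.

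Now regard the whole core as a single column with values in $\mathbb T^{|\mathcal C|}$. Its transition density satisfies (5.4) with $c^{|\mathcal C|}$ in place of $c$. The function $\bar H$ satisfies the first condition in (5.5), with exponent $\gamma'/2$ and a larger constant. The second condition is void.

Proposition 5.2(ii) thus gives a block length $\ell'\le C$ such that, with $\bar\psi=\mathbf E[\psi\mid z_{\mathcal C}]$,

$$\mathrm{Var}_\mu\bar\psi\le\sum_{B\text{ over }\mathcal C}\mathbf E_\mu\mathrm{Var}(\bar\psi\mid z_{\mathcal C\setminus B})\le\sum_{B\text{ over }\mathcal C}\mathbf E_\mu\mathrm{Var}(\psi\mid z_{\mathcal C\setminus B}). \tag{5.14}$$

Here $z_{\mathcal C\setminus B}$ denotes the core vertices outside $B$.

**Return to the original blocks.** Fix $z_{\mathcal C\setminus B}$. Freezing $z_B$ inside $H$ turns the conditional law of $(z_B,z_{\mathcal C^c})$ into a product measure. By (5.1), the density between the two measures lies between $e^{-2K_1|B|}$ and $e^{2K_1|B|}$.

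For a product of two measures, the variance is at most the sum of the two mean conditional variances. Each of these three quantities is an infimum of $\int(\psi-h)^2$ over a fixed class of functions $h$. Each therefore changes by a bounded factor under a bounded change of density, as in [17]. Using (5.13), we obtain

$$\mathbf E_\mu\mathrm{Var}(\psi\mid z_{\mathcal C\setminus B})\le C\big(\mathbf E_\mu\mathrm{Var}_B\psi+\mathcal E\big).$$

There are $n+\ell'$ blocks over the core. Insert this bound into (5.14) and use

$$\mathrm{Var}_\mu\psi=\mathbf E_\mu\mathrm{Var}(\psi\mid z_{\mathcal C})+\mathrm{Var}_\mu\bar\psi.$$

This proves (5.6). ∎

## 6 Conclusions

Shadowing provides an exact change of measure between a noisy, uncoupled reference process and deterministic hyperbolic dynamics. The noise stays at a fixed level and causes no bias. For weakly coupled networks, the resulting weight is local enough to give polynomial-time sampling and estimation of rare events.

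We have not optimized the degree of the polynomial. For $s=0$, Proposition 5.2(i) already reduces the number of updates per sample to $O(V\log(V/\varepsilon))$, and evaluating the weight locally should reduce the cost further. Flows, attractors that do not fill the torus, and systems without uniform hyperbolicity are not covered. The last class contains most models used in applications, and for it the question remains open.

## Appendix A. Two properties of the single-site map

We use two classical facts about the maps in Assumption 1.

- *Shadowing.* For every $\zeta>0$ there is $\delta_0>0$ such that each finite sequence with $|w_{k+1}-f(w_k)|\le\delta_0$ stays within $\zeta$ of an orbit [20, 23].
- *Topological mixing.* For nonempty open sets $U,U'$, the set $f^j(U)$ meets $U'$ for all large $j$. This holds because $f$ is conjugate to a linear map of the same type [22, 25].

**Lemma A.1.** *There are $\delta_0\in(0,\frac14)$ and $c_0>0$ with the following property. For every sequence $w_0,\dots,w_n$ with $|w_{k+1}-f(w_k)|\le\delta_0$, the operator $(Lv)_k=v_{k+1}-Df(w_k)v_k$ satisfies $|L^T\lambda|_2\ge c_0|\lambda|_2$.*

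*Proof.* First let $w$ be an orbit. Let $P^s,P^u$ be the stable and unstable projections, with $P^s=0$ in the expanding case. Given vectors $\lambda_j$ at the points $w_{j+1}$, set

$$v_k=\sum_{j<k}Df^{\,k-1-j}P^s\lambda_j-\sum_{j\ge k}Df^{\,k-1-j}P^u\lambda_j,$$

where derivatives and their inverses are taken along the orbit. Then $Lv=\lambda$. Hyperbolicity and Young's convolution inequality give $|v|_2\le C|\lambda|_2$. Thus

$$|\lambda|_2^2=\langle L^T\lambda,v\rangle\le C|L^T\lambda|_2\,|\lambda|_2.$$

For a general sequence, shadowing changes $L$ by at most $C\zeta$ in operator norm. It suffices to take $\zeta$ small. ∎

**Lemma A.2.** *The density $\pi(w,w')=(2\delta)^{-m}\mathbf 1\{|w'-f(w)|\le\delta\}$ satisfies (5.4) for some $r$ and $c$.*

*Proof.* The upper bound follows from $\pi\le(2\delta)^{-m}$.

Cover $\mathbb T$ by finitely many open sets of diameter less than $\delta/2$. By topological mixing there is an $r$ such that any $w,w'$ are joined by a sequence of $r$ steps with all errors at most $\delta/2$. Moving the intermediate points by at most $\delta/(2+2\,\mathrm{Lip}f)$ keeps the errors at most $\delta$.

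This gives a uniform lower bound for $\pi^{(r)}$. The Chapman–Kolmogorov equation extends it to all $j\ge r$. For $j<r$, apply the same perturbation argument to an orbit segment ending at $w'$, now moving its first point as well. Such a segment exists because $f$ is onto. ∎

## Appendix B. Cost of a block update

To resample a block $B$, run (2.2) forward on $B$. Start from the preceding vertices, or from the uniform law if $B$ begins at time zero. Discard the proposal $z'$ if the step from the end of $B$ to the following vertices is not admissible. Otherwise accept it with probability

$$\exp\big(H_\beta(z')-H_\beta(z)-K_1|B|\big).$$

Repeat until a proposal is accepted.

By (5.1), this probability lies in $[e^{-2K_1|B|},1]$, and the accepted proposal has exactly the conditional law. By (5.4), the probability of not being discarded is bounded below. Hence the expected number of trials is bounded. The weight is evaluated only at admissible paths.

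The iteration for (5.9) contracts by a factor $1/2$, and each iteration costs $O(V^2)$. The determinants cost $O(V^3)$. On the ball $|\lambda|\le b$, the expressions for $S$ and for (5.10) are $CV$-Lipschitz in $\lambda$. Thus $y$, $S$ and $H_\beta$ can be evaluated within any error $\zeta\in(0,\frac12)$ at cost $O(V^3\log(V/\zeta))$.

Such an error changes an acceptance decision with probability $O(\zeta)$. It changes the estimators in the proof of Theorem 3.1 by a factor $e^{O(\zeta)}$. The expected number of decisions is polynomial in $V$, $1/\varepsilon$ and $\mathcal L$. Taking $\zeta$ to be a sufficiently high power of $\varepsilon\tau/V$ therefore makes both effects negligible, at cost $O(V^3\mathcal L)$ per evaluation. The vector $\rho$ is obtained from one linear system, at cost $O(N^3)$.
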